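\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumitem}
\setlist{nolistsep}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{efm}{EFM theorem}
\newtheorem*{efone}{EF1 theorem}
\newtheorem{open}{Open question}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{algo}{Algorithm}

\newcommand{\MMS}{\operatorname{MMS}}
\newcommand{\Low}{\operatorname{Low}}
\newcommand{\gap}{\operatorname{gap}}

\title{More than Half of the Maximin Share\\ under Cardinality Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fair division under cardinality constraints, indivisible goods are grouped into categories, and each of $n$ agents with additive valuations may receive only a limited number of goods from each category. The best guarantee known for this problem is $n/(2n-1)$ of the maximin share, which tends to $1/2$. This paper shows that $1/2$ is not the limit: every agent can be given $6/11$ of her maximin share, for all numbers of agents and categories and for all quotas. Given the agents' maximin partitions, such an allocation can be found in polynomial time.

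The algorithm serves agents by envy-free matchings, as in Segal-Halevi's algorithm for multi-cake cutting. Under cardinality constraints this process can get stuck at every threshold above $1/2$. The proof shows that, when it does, a constant fraction of the agents can be served together without reducing the share of anyone else.
\end{abstract}

\section{Introduction}

Suppose that $n$ music lovers jointly own a stock of festival tickets and want to split it. They disagree about which seats are best. Each ticket is valid for one evening, and a person who can bring one guest has no use for a third ticket to the same evening. A sensible division therefore gives everybody at most two tickets per evening. In general, the goods are grouped into \emph{categories}, and each category has a \emph{quota} that no bundle may exceed. These are the \emph{cardinality constraints} of Biswas and Barman \cite{BB18}.

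How much can each agent expect? A standard benchmark is her \emph{maximin share} \cite{Budish11}: the value she can secure by splitting the goods into $n$ bundles that respect the quotas and taking the worst one. It cannot always be given to everyone. So let $\alpha(n)$ be the largest fraction of the maximin share that can be guaranteed simultaneously to $n$ agents with additive valuations, whatever the categories and quotas are.

Biswas and Barman proved that $\alpha(n)\ge 1/3$, and Hummel and Hetland \cite{HH22} proved that $\alpha(n)\ge 1/2$. To our knowledge, the best bound so far is $\alpha(n)\ge n/(2n-1)$ \cite{Hummel25,KI26}. Constants above $1/2$ are known for a single category, but not in general. Can any constant above $1/2$ be guaranteed for all instances? The main result answers this question positively.

\begin{maintheorem}\label{thm:main}
For every $n\ge 1$: \qquad $\alpha(n)\ge 6/11$.
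\end{maintheorem}

This improves on $n/(2n-1)$ for every $n\ge 7$. The proof is constructive, and works with any partitions that the agents care to report.

\begin{maintheorem}\label{thm:alg}
Suppose each agent $i$ reports a partition of the goods into $n$ bundles that respect the quotas, each worth at least $\mu_i$ to her. Then one can compute in polynomial time an allocation that respects the quotas and gives each agent $i$ a value of at least $\frac{6}{11}\mu_i$.
\end{maintheorem}

The starting point is the algorithm of Segal-Halevi \cite{SH21} for dividing several cakes when each agent may get at most $k$ pieces. That algorithm is driven by a dichotomy. If there are enough bundles that are acceptable to somebody, an \emph{envy-free matching} serves some agents with bundles that the others do not want. If not, there is a ``barren'' set of low value, and by changing it one cake at a time one reaches a bundle made of a barren set and a part of one more cake.

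The same dichotomy is used here, but its second branch needs a new argument, since goods cannot be cut and there are many quotas. Matchings alone get stuck at every threshold above $1/2$ (\textbf{Section \ref{sec:barrier}}). Our algorithm (\textbf{Section \ref{sec:algorithm}}) lets each agent try to repair her partition by exchanging one or two goods at a time. If all remaining agents fail, then each of them sees most bundles as a common low-valued background plus a single valuable good. The algorithm then cancels the matchings and serves $\lceil 3n/8\rceil$ agents at once, giving each of them one valuable good and some goods from the bottom of the categories.

The paper does not determine $\alpha(n)$, and we do not claim that $6/11$ is optimal. Open questions are listed in \S\ref{sub:open}.

\subsection{Related work}

Without constraints, $7/9$ of the maximin share can be guaranteed \cite{HZ25}, and more than $39/40$ cannot \cite{FST21}; see \cite{EG26} for newer impossibility results. Negative results carry over to our setting by taking large quotas. See \cite{Suksompong21} for a survey of constrained fair division. Three lines of work are closest to this paper.

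(a) \emph{Cardinality constraints.} Besides the bound $1/2$, Hummel and Hetland \cite{HH22} obtain $2/3$ for a single category. Kinoshita and Igarashi \cite{KI26} allow lower quotas too, and obtain $2n/(3n-1)$ for one category and $n/(2n-1)$ for many. These algorithms run in polynomial time without being given any partitions, which ours does not. We use the reduction to ordered instances of Bouveret and Lema\^itre \cite{BL16}, applied to each category as in \cite{HH22}. Lemma \ref{lem:reduction} extends to many agents the one-agent reduction of \cite{HH22}.

(b) \emph{Hereditary set systems.} In this more general model, Li and Vetta \cite{LV21} guarantee $11/30$, and Hummel \cite{Hummel25} guarantees $n/(2n-1)$. Hummel's proof also uses envy-free matchings, and it keeps the parts of an agent's partition that have not lost too much value. Our exchange procedure starts from the same damaged partition and tries to repair it.

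(c) \emph{The lone divider.} Letting one agent divide and then matching agents to parts goes back to Kuhn \cite{Kuhn67}; the formulation by envy-free matchings is from \cite{AS22}. Feige's residual maximin share \cite{Feige25} captures the thresholds at which a divider always remains able to divide. Section \ref{sec:barrier} shows that this ability is lost above $1/2$ in our setting.

\section{Preliminaries}

A finite set $E$ of goods is partitioned into categories $C_1,C_2,\ldots$. Category $C_h$ has an integer quota $k_h\ge1$, and $|C_h|\le nk_h$. Each agent $i\in[n]$ has a non-negative additive valuation $v_i$. We write $z^+:=\max(z,0)$.

A bundle $S\subseteq E$ is \emph{feasible} if $|S\cap C_h|\le k_h$ for all $h$, and \emph{full} if equality holds for all $h$. A \emph{feasible partition} is a partition of $E$ into $n$ feasible, possibly empty, bundles. An \emph{allocation} is a feasible partition whose parts are assigned to the agents. The maximin share is
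\[
\MMS_i:=\max_{(P_1,\ldots,P_n)\text{ feasible partition}}\ \min_{j} v_i(P_j).
\]
If a set $E'$ has exactly $n'k_h$ goods of each category $C_h$, then any $n'$ disjoint feasible subsets of $E'$ can be \emph{completed} to a partition of $E'$ into $n'$ full bundles, by filling their free places arbitrarily.

Two known results are used. In a bipartite graph between agents and bundles, a matching is \emph{envy-free} if no unmatched agent is adjacent to a matched bundle. The existence part of the first result is due to Luria.

\begin{efm}[\cite{AS22,SH21}]
If there are $n'\ge1$ agents, and at least $n'$ bundles have a neighbor, then a nonempty envy-free matching exists and can be found in polynomial time.
\end{efm}

\begin{efone}[\cite{BB18}]
Under cardinality constraints, one can compute in polynomial time an allocation $(S_1,\ldots,S_n)$ such that, for all $i,j$ with $S_j\ne\emptyset$, some $g\in S_j$ satisfies $v_i(S_i)\ge v_i(S_j\setminus\{g\})$.
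\end{efone}

If agent $i$ values every good at most $\theta$, then averaging over $j$ gives
\begin{equation}\label{eq:ef1}
v_i(S_i)\ \ge\ v_i(E)/n-\theta .
\end{equation}

\section{A Barrier at One Half}\label{sec:barrier}

An envy-free matching ensures that every removed bundle is below the threshold of every remaining agent. One would like to conclude that such an agent can still divide the remainder into acceptable bundles. The following example shows that this fails for every threshold above half of the maximin share.

\begin{lemma}\label{lem:barrier}
For every $K\ge2$ and $n=K^2$, there are categories and a valuation with maximin share $2K-1$, and $K-1$ disjoint full bundles worth $K$ each, such that the remaining goods do not contain $n-K+1$ disjoint feasible bundles worth more than $K$ each.
\end{lemma}

\begin{proof}
Every category $C_h$ has $nk_h$ goods, and all goods not mentioned below are worth $0$. There are:
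\begin{itemize}
\item $K$ \emph{background} categories with quota $1$, each containing $n-K+1$ goods worth $1$;
\item one category with quota $1$, containing $n-K$ \emph{large} goods worth $K$;
\item one category with quota $K$, containing $K(K-1)$ \emph{small} goods worth $1$.
\end{itemize}
The background categories contain $K(K-1)=n-K$ worthless goods in total. Form $n-K$ bundles, each with a large good, one worthless background good and $K-1$ valuable background goods. Form $K$ more bundles, each with $K$ valuable background goods and $K-1$ small goods. These bundles are all worth $2K-1$ and use up all the value, so the maximin share is $2K-1$.

Now remove $K-1$ full bundles, each consisting of $K$ small goods and of worthless goods. No small good is left. Among any $n-K+1$ disjoint feasible bundles in the remainder, one has no large good, and it is worth at most $K$.
\end{proof}

\section{Algorithm}\label{sec:algorithm}

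Below, \S\ref{sub:main} normalizes the instance and presents the main loop. \S\ref{sub:exchange} gives the procedure by which an agent tries to divide. \S\ref{sub:stuck} analyzes an agent who fails, and \S\ref{sub:batch} shows how to serve many such agents together. \S\ref{sub:example} runs the algorithm on the example of Section \ref{sec:barrier}.

\subsection{Main loop}\label{sub:main}

It is convenient to scale the shares to $11$ and the target to $6$.

\begin{problem}[Normalized Division]\label{prob:norm}
The input is an instance in which:
\begin{itemize}
\item $|C_h|=nk_h$ for all $h$;
\item the goods of each category are listed in an order of non-increasing value that is common to all agents;
\item each agent has reported a feasible partition whose parts are worth at least $11$ to her.
\end{itemize}
The output is $n$ disjoint feasible bundles, one per agent, each worth at least $6$ to its owner.
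\end{problem}

\begin{lemma}\label{lem:norm}
The problem of Theorem \ref{thm:alg} reduces in polynomial time to Problem \ref{prob:norm}.
\end{lemma}

\begin{proof}
We may assume that no category is empty and that $k_h\le |C_h|$. Add worthless dummy goods until $|C_h|=nk_h$, and complete the reported partitions. If $\mu_i>0$, multiply $v_i$ by $11/\mu_i$. If $\mu_i=0$, any bundle satisfies agent $i$, so replace $v_i$ by the valuation in which every good, including the dummies, is worth $11$.

Next, number the goods of each category, and let each agent value the $j$-th good of $C_h$ at her $j$-th largest value in $C_h$. This permutes her values within each category, and her partition is permuted accordingly. Solve Problem \ref{prob:norm} and complete the output to an allocation.

To return to the real goods, let the owners of the first, second, $\ldots$ goods of each category pick in turn their favorite remaining good of that category. The $j$-th picker gets at least her $j$-th largest value. So no agent loses value, and the quotas are respected. Finally, delete the dummies.
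\end{proof}

The next lemma identifies sets of goods whose removal harms nobody. Let $1\le s<n$, let $U$ be a set of at most $s$ goods, and put $u_h:=|U\cap C_h|$. Define $\Low(s,U)$ as the set containing, for each $h$, the last $sk_h-u_h$ goods of $C_h\setminus U$.

\begin{lemma}\label{lem:reduction}
Deleting the goods of $U\cup\Low(s,U)$ and any $s$ agents from an instance of Problem \ref{prob:norm} leaves an instance of Problem \ref{prob:norm} with $n-s$ agents. The new partitions can be computed in polynomial time.
\end{lemma}

\begin{proof}
The goods left in category $h$ are the first $(n-s)k_h$ goods of $C_h\setminus U$. Consider a remaining agent. At most $s$ parts of her partition meet $U$, so we can choose $n-s$ parts that avoid $U$. These parts are full, so together they contain $(n-s)k_h$ goods of $C_h\setminus U$. For each $j$, replace the $j$-th of these goods, in the common order, by the $j$-th good of $C_h\setminus U$. No value decreases, and the result is a feasible partition of the goods that are left.
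\end{proof}

The main algorithm calls two subroutines. Algorithm \ref{alg:exchange} either returns the requested number of disjoint feasible bundles, each worth at least $6$ to a given agent, or \emph{fails}. Algorithm \ref{alg:batch} handles the case in which all remaining agents fail.

\begin{algo}[Main Algorithm]\label{alg:main}~
\begin{enumerate}
\item If $n=1$, give all goods to the single agent and stop.
\item If some agent values some good $g$ at $6$ or more, give her $\{g\}$. Delete her and $\{g\}\cup\Low(1,\{g\})$, and return the result of a recursive call for the other agents.
\item Set $N':=[n]$ and $E':=E$. While $N'\neq\emptyset$:
\begin{enumerate}
\item Run Algorithm \ref{alg:exchange} for each agent of $N'$, asking for $|N'|$ bundles inside $E'$. If all of them fail, go to step 5.
\item Complete the bundles of a successful agent to a partition of $E'$ into $|N'|$ full bundles. Join each agent of $N'$ to the bundles that she values at $6$ or more.
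\item Find a nonempty envy-free matching. Assign the matched bundles tentatively, and remove them from $E'$ and their owners from $N'$.
\end{enumerate}
\item Return the tentative assignment.
\item Cancel the tentative assignment. Use Algorithm \ref{alg:batch} to give $s$ agents bundles inside a set $U\cup\Low(s,U)$. Delete these agents and this set, and recurse on the other agents.
\end{enumerate}
\end{algo}

In step 3(b), all $|N'|$ bundles are adjacent to the successful agent, so the EFM theorem applies in step 3(c). Write $\ell:=n-|N'|$. The removed bundles are full, and the matchings are envy-free. Hence, whenever step 3(a) is reached with $\ell\ge1$, for all $h$, all $i\in N'$ and all $g\in E$:
\begin{equation}\label{eq:state}
|E'\cap C_h|=(n-\ell)k_h,\qquad v_i(E\setminus E')<6\ell,\qquad v_i(g)<6 .
\end{equation}

By Lemma \ref{lem:reduction}, both recursive calls are made on valid instances with fewer agents. So Algorithm \ref{alg:main} solves Problem \ref{prob:norm}, provided that Algorithm \ref{alg:batch} solves the following problem.

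\begin{problem}[Batch Allocation]\label{prob:batch}
The input is a state of step 3(a) in which all agents of $N'$ fail. The output is an integer $1\le s<n$, a set $U\subseteq E$ of at most $s$ goods, and disjoint feasible subsets of $U\cup\Low(s,U)$ for some $s$ agents, each worth at least $6$ to its owner.
\end{problem}

\subsection{Dividing by exchanges}\label{sub:exchange}

Fix an agent of $N'$ and denote her valuation by $v$. She maintains a partition $\mathcal S$ of $E'$ into $n$ feasible, possibly empty, bundles, and wants $n-\ell$ of them to reach the value $6$. Call a bundle $S$
\begin{center}
\emph{poor} if $v(S)<6$,\qquad \emph{modest} if $6\le v(S)<7$,\qquad \emph{rich} if $v(S)\ge7$.
\end{center}

A poor bundle $Y$ determines a \emph{level} $b_h$ for each category. If $|Y\cap C_h|=k_h$, then $b_h$ is the smallest value of a good in $Y\cap C_h$; otherwise $b_h:=0$. The value of each good $g\in C_h$ splits into a \emph{base} and an \emph{excess}:
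\[
\kappa(g):=\min(v(g),b_h),\qquad e(g):=v(g)-\kappa(g).
\]
Both are extended additively to sets.

To \emph{move} a good $g\in C_h$ from $S$ into $T$ means the following. If $T$ has fewer than $k_h$ goods of $C_h$, transfer $g$ to $T$. Otherwise, swap $g$ with a least valuable good of $T\cap C_h$. Both bundles stay feasible. If $e(g)>0$, then moving $g$ into $Y$ transfers a value of exactly $e(g)$ from $S$ to $Y$.

\begin{algo}[Exchange Procedure]\label{alg:exchange}~
\begin{enumerate}
\item Let $\mathcal S$ consist of the $n$ sets $P\cap E'$, where $P$ ranges over the agent's reported partition.
\item If at least $n-\ell$ bundles of $\mathcal S$ are not poor, return $n-\ell$ of them.
\item Let $Y$ and $Y'$ be the most valuable and the second most valuable poor bundles. Compute the levels from $Y$.
\item \emph{Single exchange.} If some $S\ne Y$ contains a good $g$ with $e(g)>0$, and either $S$ is poor or $v(S)-e(g)\ge6$, move $g$ into $Y$ and go to step 2.
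\item \emph{Double exchange.} If some rich $S$ contains two goods $g,g'$ of positive excess, move $g$ into $Y$ and $g'$ into $Y'$, and go to step 2.
\item Fail.
\end{enumerate}
\end{algo}

When $\ell=0$, the procedure succeeds at once. So assume $\ell\ge1$. At step 3 there are at least $\ell+1\ge2$ poor bundles, so $Y$ and $Y'$ exist. Define the \emph{penalty} of a bundle by
\[
\varphi(S):=\min\bigl(6,\ (11-v(S))^+\bigr).
\]
A poor bundle has a penalty larger than $5$, and a modest bundle has a penalty larger than $4$. A bundle worth at most $5$ has penalty exactly $6$.

\begin{lemma}\label{lem:exchange}
Throughout Algorithm \ref{alg:exchange},
\begin{equation}\label{eq:penalty}
\sum_{S\in\mathcal S}\varphi(S)<6\ell ,
\end{equation}
and at step 3 both $Y$ and $Y'$ are worth more than $5$. The algorithm stops after $O(n|E|^2)$ exchanges.
\end{lemma}

\begin{proof}
Initially $\varphi(P\cap E')\le v(P\setminus E')$ for each reported part $P$, so \eqref{eq:penalty} follows from \eqref{eq:state}.

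Suppose \eqref{eq:penalty} holds at step 3. Fewer than $\ell$ bundles have penalty $6$, while at least $\ell+1$ are poor. So $Y$ and $Y'$ are worth more than $5$, and their penalties are $11-v(Y)$ and $11-v(Y')$. If either of them gains a value $z$, its penalty falls by at least $\min(z,5)$. We check that neither exchange increases the total penalty.

\emph{Single exchange.} The penalty of $Y$ falls by at least $\min(e(g),5)$. The penalty of $S$ rises by at most $e(g)$. It also rises by at most $5$: if $S$ is poor, its penalty stays between $5$ and $6$, and otherwise its new penalty is at most $5$.

\emph{Double exchange.} Put $\delta:=\varphi(S)$. Since $S$ is rich, $\delta\le4$ and $v(S)\ge11-\delta$. No single exchange is available, so
\[
e(g),\ e(g')\ >\ v(S)-6\ \ge\ 5-\delta\ \ge\ 1 .
\]
For the same reason, no good of $Y'$ is worth more than the level of its category. So $Y$ gains $e(g)$ and $Y'$ gains at least $e(g')$. Both stop being poor, and their penalties fall by at least $2(5-\delta)$ in total. The penalty of $S$ rises by at most $6-\delta$, and $6-\delta\le2(5-\delta)$ because $\delta\le4$.

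It remains to bound the number of exchanges. Each exchange reduces the number of poor bundles, except for a single exchange that leaves $Y$ poor. Such an exchange keeps that number unchanged and makes $Y$ the unique most valuable poor bundle. It adds a good to $Y$, or replaces one by a strictly better good. Define the rank of $g$ as the number of goods worth at most $v(g)$. The sum of the ranks in $Y$ then strictly increases, and this can happen at most $|E|^2$ times in a row.
\end{proof}

\subsection{An agent who cannot divide}\label{sub:stuck}

Suppose that Algorithm \ref{alg:exchange} fails, and consider its final $\mathcal S$, $Y$, $Y'$ and levels. Put
\[
x:=\sum_h k_hb_h,\qquad \rho:=x-5 .
\]
Every feasible bundle $S$ has $\kappa(S)\le x$.

\begin{lemma}\label{lem:shape}
We have $0<\rho<1$. A poor bundle other than $Y$ contains no good of positive excess. A rich bundle contains exactly one.
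\end{lemma}

\begin{proof}
The claim on poor bundles holds because no single exchange is available. Hence $5<v(Y')=\kappa(Y')\le x\le v(Y)<6$, which gives $0<\rho<1$. A rich bundle is worth more than $x$, so it has a good of positive excess. It does not have two, because no double exchange is available.
\end{proof}

So a rich bundle consists of one good above the levels and a background below them. The next lemma shows that this background is made of small goods. Its proof uses the fact that the removed bundles were full.

\begin{lemma}\label{lem:fine}
$\beta:=\sum_h k_h(b_h-\rho)^+<\rho$.
\end{lemma}

\begin{proof}
For $S\in\mathcal S$, let $f_h(S):=k_h-|S\cap C_h|$ be its number of free places in category $h$, and put
\[
\gap(S):=\sum_h f_h(S)\,(b_h-\rho)^+\ \le\ \beta .
\]
By \eqref{eq:state}, $\sum_S f_h(S)=\ell k_h$. Also $\gap(Y)=0$, since $f_h(Y)>0$ implies $b_h=0$. Therefore
\begin{equation}\label{eq:gaps}
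\sum_{S\ne Y}\gap(S)=\ell\beta .
\end{equation}

For $S\neq Y$, define $\pi(S):=\varphi(S)-(6-\rho)$ if $S$ is poor, and $\pi(S):=\varphi(S)$ otherwise. A poor $S\ne Y$ is worth at most $x=5+\rho$, so $\pi(S)\ge0$ in all cases. There are at least $\ell$ poor bundles other than $Y$, so \eqref{eq:penalty} gives
\begin{equation}\label{eq:surcharge}
\sum_{S\ne Y}\pi(S)<6\ell-(6-\rho)\ell=\rho\ell .
\end{equation}

We claim that $\pi(S)\ge\min(\rho,\gap(S))$ for all $S\neq Y$. This is clear if $\gap(S)=0$. Otherwise $S$ has a free place in a category with $b_h>\rho$, and so
\[
\kappa(S)\ \le\ x-\sum_h f_h(S)\,b_h\ \le\ x-\gap(S)-\rho\ =\ 5-\gap(S).
\]
There are three cases.
\begin{enumerate}
\item $S$ is poor. Then $v(S)=\kappa(S)\le5$, so $\varphi(S)=6$ and $\pi(S)=\rho$.
\item $S$ is modest. Then $\pi(S)>4>\rho$.
\item $S$ is rich. Its only good of positive excess is worth less than $6$, so $v(S)<11-\gap(S)$. Hence $\pi(S)\ge\min(6,\gap(S))$.
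\end{enumerate}
This proves the claim. If $\beta\ge\rho$, then the claim and $\gap(S)\le\beta$ give $\pi(S)\ge(\rho/\beta)\gap(S)$. Summing and using \eqref{eq:gaps} contradicts \eqref{eq:surcharge}.
\end{proof}

Next we show that both the high goods and the background are plentiful. Let $r$ be the number of rich bundles, and let $d_1\ge\cdots\ge d_r$ be their excesses. Each $d_j$ is the excess of a single good, so $0<d_j<6$. Define
\[
A:=\sum_{j=1}^r(6-d_j),\qquad Z:=nx-\kappa(E').
\]
Thus $A$ measures how far the high goods fall short of the target, and $Z$ measures how much background is missing. Clearly $A\ge0$. By \eqref{eq:state}, $\kappa(E')\le(n-\ell)x$, so $Z\ge\ell x$.

\begin{lemma}\label{lem:budget}
$r>3n/4$ and $A+Z<21n/20$.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the numbers of poor and modest bundles. Then $p+q+r=n$ and $p\ge\ell+1$. By \eqref{eq:penalty}, $5p+4q<6\ell$. Consequently
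\begin{equation}\label{eq:counts}
q<\ell/4,\qquad p+q<5\ell/4 .
\end{equation}

By \eqref{eq:state}, $v(E')>11n-6\ell$. The excess of $Y$ is less than $6$, that of a modest bundle is less than $7$, and the other poor bundles have none. Hence
\[
\kappa(E')=v(E')-e(E')\ >\ 11n-6\ell-6-7q-\sum_{j=1}^r d_j .
\]
Since $\ell+1+q+r\le n$, it follows that
\begin{equation}\label{eq:budget}
A+Z\ <\ nx-11n+6(\ell+1+q+r)+q\ \le\ n\rho+q\ <\ n\rho+\ell/4 .
\end{equation}

Combining \eqref{eq:budget} with $A\ge0$ and $Z\ge\ell(5+\rho)$ gives $\ell\,(19/4+\rho)<n\rho$. Since $\rho<1$, we have $19/4+\rho>5\rho$, so $\ell<n/5$. Now \eqref{eq:counts} gives $r>n-5\ell/4>3n/4$, and \eqref{eq:budget} gives $A+Z<n+n/20$.
\end{proof}

\subsection{Serving many agents at once}\label{sub:batch}

Suppose now that all agents of $N'$ have failed. Each of them has her own levels, excesses and parameter $\rho$, and these may be very different for different agents. The following algorithm works on the whole set $E$, since the tentative assignment has been cancelled.

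\begin{algo}[Batch Allocation]\label{alg:batch}~
\begin{enumerate}
\item Put $s:=\lceil 3n/8\rceil$ and choose any $s$ agents of $N'$.
\item In an arbitrary order, each of them picks a good of $E$ that has the largest excess for her among the goods not yet picked. Let $U$ be the set of picked goods, and let $L:=\Low(s,U)$.
\item Give each chosen agent the auxiliary additive valuation
\[
w(g):=\min(v(g),\,b_h,\,\rho)\qquad(g\in C_h),
\]
using her own $v$, $b_h$ and $\rho$. Apply the EF1 theorem to divide $L$ among the $s$ agents according to these valuations.
\item Each chosen agent adds her picked good to her part of $L$. If this exceeds a quota, she discards one other good of that category.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:batch}
Algorithm \ref{alg:batch} solves Problem \ref{prob:batch}.
\end{lemma}

\begin{proof}
For every agent of $N'$, Lemma \ref{lem:budget} and $s-1<3n/8$ give
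\begin{equation}\label{eq:s}
s\ge 3n/8,\qquad r-s+1>3n/8 .
\end{equation}
In particular $s\le r<n-\ell$, so step 1 is possible and $s<n$. The set $L$ has at most $sk_h$ goods of each category, so the EF1 theorem applies in step 3. The final bundles are disjoint feasible subsets of $U\cup L$. Fix a chosen agent; it remains to bound her value.

\emph{The picked good.} She has $s$ goods of excess at least $d_s$, and at most $s-1$ goods are picked before her turn. Moreover, $A\ge(r-s+1)(6-d_s)$. So her pick $g^*$ satisfies
\begin{equation}\label{eq:pick}
e(g^*)\ \ge\ d_s\ \ge\ 6-\frac{A}{r-s+1},\qquad e(g^*)>0 .
\end{equation}

\emph{Her part of $L$.} Put $c_h:=\min(b_h,\rho)$. By Lemma \ref{lem:fine}, $\sum_hk_hc_h=x-\beta>5$. For $g\in C_h$,
\[
c_h-w(g)=(c_h-v(g))^+\le(b_h-v(g))^+=b_h-\kappa(g).
\]
The right-hand side is non-negative, and its sum over all goods of $E$ is $nx-\kappa(E)\le Z$. The set $L$ has $sk_h-u_h$ goods of $C_h$, where $\sum_hu_h=s$. Therefore
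\[
w(L)\ \ge\ \sum_h(sk_h-u_h)\,c_h-Z\ >\ 5s-\rho s-Z .
\]
Every good has $w(g)\le\rho$. So, by \eqref{eq:ef1}, her part $S$ of $L$ satisfies
\begin{equation}\label{eq:part}
w(S)\ >\ 5-2\rho-\frac Zs\ >\ 3-\frac Zs .
\end{equation}

\emph{The final bundle.} Let $C_h$ be the category of $g^*$. The good discarded in step 4, if any, has $w$-value at most $b_h$. Also $v\ge w$, and $v(g^*)=b_h+e(g^*)$ because $e(g^*)>0$. So her final value is at least $w(S)+e(g^*)$. By \eqref{eq:s}, \eqref{eq:pick}, \eqref{eq:part} and Lemma \ref{lem:budget}, this is more than
\[
9-\frac Zs-\frac A{r-s+1}\ \ge\ 9-\frac{A+Z}{3n/8}\ >\ 9-\frac{21}{20}\cdot\frac83\ =\ 6.2 . \qedhere
\]
\end{proof}

We can now combine the pieces.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:alg}]
By Lemmas \ref{lem:reduction} and \ref{lem:batch} and induction on $n$, Algorithm \ref{alg:main} solves Problem \ref{prob:norm}. The recursion has at most $n$ levels. Each level has at most $n$ matching rounds, and each round runs Algorithm \ref{alg:exchange} at most $n$ times. By Lemma \ref{lem:exchange} and the two cited theorems, the running time is polynomial. Together with Lemma \ref{lem:norm}, this proves Theorem \ref{thm:alg}. Theorem \ref{thm:main} follows by letting each agent report a partition that attains $\MMS_i$.
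\end{proof}

\subsection{Example}\label{sub:example}

Take the instance of Lemma \ref{lem:barrier} with $K=7$ and $n=49$. We keep its integer values, so the maximin share is $13$, and a bundle reaches $6/11$ of it if and only if it is worth at least $8$. Suppose that $43$ agents have this valuation and report the partition in the proof of that lemma. Suppose also that the six bundles removed there have been assigned tentatively to the other six agents.

Each of the $43$ agents starts Algorithm \ref{alg:exchange} with $42$ bundles worth $13$ and seven poor bundles worth $7$. The level is $1$ in the background categories and $0$ elsewhere. The only goods of positive excess in $E'$ are the large ones. No bundle has two of them, and moving one would make its bundle poor. So all $43$ agents fail.

Algorithm \ref{alg:batch} chooses $s=19$ of them, and each picks a large good. The set $L$ contains the last $19$ goods of each background category, of which $13$ are worth $1$; its other goods are worthless. These $91$ valuable goods are divided among the $19$ agents, and by \eqref{eq:ef1} each gets at least four. Each of these agents ends with a value of at least $7+4=11$.

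Thirty agents remain, with $23$ large goods, $30$ valuable goods in each background category, and all $42$ small goods. They can be split into $23$ bundles worth $14$ and seven bundles worth $13$. So the maximin share of this valuation has not decreased, in accordance with Lemma \ref{lem:reduction}.

\subsection{Open questions}\label{sub:open}

A gap remains between Theorem \ref{thm:main} and the guarantee known for a single category.

\begin{open}
Is $\alpha(n)\ge2/3$ for all $n$?
\end{open}

Computing a maximin partition is NP-hard, and Algorithm \ref{alg:exchange} uses the reported partition to establish \eqref{eq:penalty}.

\begin{open}
Can a constant above $1/2$ be attained in polynomial time from the valuations alone?
\end{open}

Cardinality constraints are partition matroids. Lemma \ref{lem:reduction} relies on a common order of the goods in each category, which is not available for other matroids.

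\begin{open}
Can a constant above $1/2$ be guaranteed when the feasible bundles are the independent sets of an arbitrary matroid?
\end{open}

\end{document}
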